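# Two Squares in One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that intuitionistic type theory derives a bijection $P(T)\cong Q(T)$ from $T\cong 1+T^2$ only when $P=Q$ in the semiring $\mathbb N[X]/(X=1+X^2)$. We determine all equations $A(X)=B(X)$ for which the corresponding theorem is true. It holds for many equations that are not of fixed point form, such as $X^2=1+X^3$. It fails for $X^2=1+X^4$, and it fails for $2X=3X$, because $2T\cong3T$ constructively implies $2T^2\cong T^2$. In several variables, we settle every equation between non-constant polynomials, except when one side is a monic monomial in the Newton polytope of the other.

## Introduction

This paper starts from the main theorem of Blass [3, Theorem 4], according to which constructive reasoning about a set $T\cong1+T^2$ yields no polynomial bijections beyond those predicted by the semiring laws. Gates [7] showed that, if $L(0)\ne0$, then $\mathbb N[X]/(X=L(X))$ is the semiring of isomorphism classes of the free distributive category on an object $X\cong L(X)$. Menni [9] realized this semiring by an extensive category with products for every $L$. Fiore and Leinster [5, 6] studied its algebra. In all these results one side of the equation is the variable itself. We allow both sides to be arbitrary.

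In Section 1, we construct a bijection that the semiring laws fail to predict. Section 2 finds such bijections systematically. Section 3 provides topos models for showing that there are none. In Section 4, we prove the main result, Theorem 7, which says that in one variable these two methods together decide every equation.

Unless otherwise stated, polynomials have coefficients in $\mathbb N$ and indeterminates $X=(X_1,\dots,X_n)$. A *monomial* always has coefficient 1. The *Newton polytope* of a polynomial is the convex hull of its monomials, identified with their exponent vectors.

We fix polynomials $A\neq B$. Let $\mathcal L$ be intuitionistic higher-order logic with a natural number object, ground types $X_1,\dots,X_n$, and the axiom that there is a bijection $A(X)\to B(X)$. For polynomials $P$ and $Q$, we write $P\cong Q$ if $\mathcal L$ proves that there is a bijection $P(X)\to Q(X)$. We write $P\sim Q$ if $P$ and $Q$ are equal in $\mathbb N[X]/(A=B)$.

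Thus $P\sim Q$ means that $P$ can be turned into $Q$ by finitely many *moves*. A *forward* move replaces a summand $\nu A$ by $\nu B$, where $\nu$ is a monomial, and a *backward* move does the reverse. Each move gives a bijection, so $P\sim Q$ implies $P\cong Q$. We call the equation $A=B$ *conservative* if the converse holds for all $P$ and $Q$. Blass's theorem says that $X=1+X^2$ is conservative.

## 1. A Bijection That Algebra Misses

In this section we argue constructively. For sets $U$ and $V$, write $U\preceq V$ if $V\cong U+U'$ for some $U'$.

Sets have a property that elements of a semiring may lack: two decompositions into finitely many summands have a common refinement, obtained by intersecting. In particular, if $U\preceq V_1+\dots+V_r$, then $U=U_1+\dots+U_r$ with $U_i\preceq V_i$. The next lemma shows how to exploit this. A catalyst, in the sense of [3], need only be large enough for one piece at a time.

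**Lemma 1.** *Suppose that $U+K\cong V+K$, that $W=w_1+\dots+w_r$, and that $Kw_i\preceq K'$ for each $i$. Then $UW+K'\cong VW+K'$.*

*Proof.* Multiply the given bijection by $w_i$ and add the complement of $Kw_i$ in $K'$. This gives $Uw_i+K'\cong Vw_i+K'$. Apply these $r$ bijections in succession. ∎

**Theorem 1.** *Let $2\le c<c'$ be integers. It is constructively provable that $cT\cong c'T$ implies $T^2\cong T^2+(c'-c)T^2$.*

*Proof.* Iterating $cT\cong cT+(c'-c)T$ shows that $c^2T\preceq cT$. So there are $c^2$ injections $e_j:T\to cT$ with disjoint complemented images. Divide $T$ into finitely many pieces, classifying $t$ by the list of the copies of $T$ in which the $e_j(t)$ lie. On each piece $w$, some $c$ of the injections land in the same copy. Hence $cw\preceq T$, and so $(cT)w\preceq T^2$. Now use Lemma 1 with $U=0$, $V=(c'-c)T$, $K=cT$, $W=T$, and $K'=T^2$. ∎

Thus, if two copies of $T$ are as many as three, then two copies of $T^2$ are as many as one. But no move for $2X=3X$ can be applied to the polynomial $X^2$. So this equation is not conservative.

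## 2. Algebra

The example suggests looking for provable bijections $P\cong Q$ in which $P$ admits no move, or at least no forward move. Most equations can be eliminated by making the exponents of $P$ sparse.

**Theorem 2.** *If each of $A$ and $B$ contains at least two distinct monomials, then the equation $A=B$ is not conservative.*

*Proof.* Write $A=a_1+\dots+a_r$ and $B=b_1+\dots+b_s$ as sums of monomials, with repetitions. Choose a prime $p$ greater than $r+s$ and greater than the degrees of $A$ and $B$. With new indeterminates $u_i,v_j$, put
$$F=\prod\Big(\sum_i\omega_iu_i-\sum_j\omega'_jv_j\Big),$$
the product being over all choices of $p$-th roots of unity $\omega_i,\omega'_j$. The coefficients of $F$ are Galois-invariant algebraic integers, hence integers. Multiplying one indeterminate by a $p$-th root of unity only permutes the factors, so all exponents in $F$ are divisible by $p$. Separate the positive and negative terms, $F=F^+-F^-$, and let $P=F^+(a,b)$ and $Q=F^-(a,b)$.

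A bijection $A\to B$ gives sets $E_{ij}$ with $a_i\cong\sum_jE_{ij}$ and $b_j\cong\sum_iE_{ij}$. Substituting these sums formally for $u_i$ and $v_j$ annihilates the factor $\sum u_i-\sum v_j$ of $F$. So $F^+$ and $F^-$ become the same polynomial in the $E_{ij}$, and $P\cong Q$.

Some monomial has different coefficients $\alpha$ and $\beta$ in $A$ and $B$. Its coefficient in any factor of $F(a,b)$ is congruent to $\alpha-\beta$ modulo $1-\omega$, where $\omega$ is a primitive $p$-th root of unity. Since $0<|\alpha-\beta|<p$, no factor vanishes. Hence $P\ne Q$.

Finally, all exponents in $P$ are divisible by $p$, whereas every $\nu A$ and every $\nu B$ contains two monomials whose exponent vectors are incongruent modulo $p$. So $P$ admits no move, and $P\not\sim Q$. ∎

For the rest of this section, let $A=cm$, where $c\ge1$ and $m$ is a non-constant monomial. Put $\Delta=B-A\in\mathbb Z[X]$, so that a forward move adds $\nu\Delta$. The following is the familiar commutation argument for chip-firing games [2].

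**Lemma 2.** *If $P\sim Q$, then some polynomial can be reached by forward moves from both $P$ and $Q$.*

*Proof.* Two different forward moves remove multiples of different monomials. If both are available, each therefore remains available after the other, and the two orders give the same result. By such interchanges, any chain of moves can be replaced by one in which the forward moves come first. ∎

When $n=1$ and $m=X^d$, we call $e-d$ a *step* if $X^e$ occurs in $B$. We write $S$ for the additive submonoid of $\mathbb Z$ generated by the steps.

**Theorem 3.** *Suppose that $A=cm$ and that $m$ lies in the Newton polytope of $B$. The equation is not conservative in either of the following cases.*

*(a) $c\ge2$ and $B\ne m$.*

*(b) $n=1$, $c=1$, $B(0)\ne0$, and $-1\notin S$.*

*Proof.* By hypothesis, $b_1\cdots b_k=m^k$ for some $k\ge1$ and some monomials $b_i$ of $B$, with repetitions allowed. Take $k$ minimal and put $\nu_i=b_1\cdots b_im^{k-i}$. Then $\nu_k=\nu_0$, and minimality makes $\nu_1,\dots,\nu_k$ distinct. Put
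$$G=\nu_1+\dots+\nu_k,\qquad \kappa_i=m\nu_i,\qquad K=mG=\kappa_1+\dots+\kappa_k.$$
Since $b_i\nu_{i-1}=\kappa_i$, we have $BG=Z+K$ for some $Z\in\mathbb N[X]$. Thus
$$(c-1)K+K\cong Z+K,\qquad Z-(c-1)K=G\Delta.\tag{1}$$

(a) If $B=c'm$, then $c'\ge2$ and $c'\ne c$. Theorem 1, with $T=m$, gives $m^2\cong(1+|c'-c|)m^2$, although $m^2$ admits no move.

Otherwise, $B$ contains a monomial $b\ne m$. The powers of $m/b$ are all distinct. So we can choose $j_1,\dots,j_k\in\mathbb N$ such that the Laurent monomials $\kappa_i(m/b)^{j_i}$ differ from one another and from $\kappa_1,\dots,\kappa_k$. Put
$$N=\max_i j_i,\qquad K'=\sum_i\kappa_i\,m^{j_i}b^{N-j_i}.$$
Since $b\preceq cm$, the set $b$ is a sum of $c$ pieces, each $\preceq m$. Hence $b^N$ is a sum of pieces $w$, each of which satisfies $w\preceq m^jb^{N-j}$ for all $j\le N$. It follows that $Kw\preceq K'$. By (1) and Lemma 1, we have $P\cong Q$, where
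$$P=(c-1)Kb^N+K',\qquad Q=Zb^N+K'=P+b^NG\Delta.$$
All coefficients of $P$ are smaller than $c$, so $P$ admits no forward move. If $P\sim Q$, Lemma 2 would therefore give $P=Q+F\Delta$ with $F\in\mathbb N[X]$. Then $(F+b^NG)\Delta=0$, which is impossible.

(b) Since $1\preceq X^d$, there is a point $(x_1,\dots,x_d)$ whose singleton is complemented in $X^d$. The preimage of this singleton under $x\mapsto(x,x_2,\dots,x_d)$ is $\{x_1\}$. So $1\preceq X$ and $K\preceq XK$, and (1) yields $XK\cong XK+G\Delta$.

Suppose that $XK\sim XK+G\Delta$. By Lemma 2,
$$XK+F_1\Delta=XK+G\Delta+F_2\Delta,$$
where $F_2\in\mathbb N[X]$ and $F_1$ is the sum of the multipliers $\nu$ in a sequence of forward moves starting from $XK$. Since $F_1=G+F_2$, a monomial $X^h$ of $K$ appears in the course of these moves. So $h-(h'+1)\in S$ for some exponent $h'$ of $K$. But the exponents of $\kappa_1,\dots,\kappa_k$ follow one another cyclically by steps, so $h'-h\in S$. Adding, we get $-1\in S$, contrary to hypothesis. ∎

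## 3. Weighted Sets and Very Explicit Bijections

To prove conservativity, we need models of $\mathcal L$. Blass used a single classifying topos. We shall use several models, each designed to detect one invariant, and all obtained from one construction. The use of products to represent a prescribed commutative monoid goes back to Trnková [11]; we get such representations from a theorem of Bergman.

A *weight monoid* is a finitely generated commutative monoid $M$ in which $x+y=0$ implies $x=y=0$. We shall use finite products of the following examples:

- the monoid $\mathbb N$;
- the monoid $M_h=\{0,\dots,h\}$, with addition truncated at $h$;
- the monoid $\Gamma^\circ$ obtained by adjoining a new neutral element to a cyclic group $\Gamma$.

A *weighted set* is a set with a function to $M$. Sums of weighted sets are disjoint unions. In a product, the weight of a tuple is the sum of the weights of its entries, so the point of $1$ has weight $0$.

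Recall from [4] that a category $\mathcal C$ with finite sums is *extensive* if the functors $\mathcal C/U\times\mathcal C/V\to\mathcal C/(U+V)$ are equivalences. An *admissible category* is a small extensive category with finite products, equipped with a faithful underlying-set functor that preserves finite sums and products, such that every object with empty underlying set is initial. A skeleton of the category of countable sets is an example.

**Theorem 4.** *Let $T=(T_1,\dots,T_n)$ be objects of an admissible category $\mathcal C$, with arbitrary weights in a weight monoid $M$ on their underlying sets. Suppose that $\mathcal C$ contains a weight-preserving isomorphism $A(T)\to B(T)$. If $P\cong Q$, then $\mathcal C$ contains a weight-preserving isomorphism $P(T)\to Q(T)$.*

*Proof.* Enlarging $M$ if necessary, assume $M\ne0$. Bergman's theorem [1, Theorem 6.2] says that every non-zero weight monoid is isomorphic to the monoid of isomorphism classes of finitely generated projective modules over some ring, under direct sum. (For the order unit required there, take the sum of a finite generating set.) Let $\mathcal P$ be a skeleton of this category of modules. It has finite products, and its objects form the monoid $M$ under product.

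Define a small category $\mathcal D$ as follows. An object is an object $U$ of $\mathcal C$ together with a family $(C_u)_{u\in U}$ of objects of $\mathcal P$. In other words, it is a weighted object of $\mathcal C$. A morphism is a $\mathcal C$-morphism $f:U\to U'$ together with a family of module maps $C_u\to C'_{f(u)}$.

Sums in $\mathcal D$ are disjoint unions of families. The product of two objects is $U\times U'$ with the family $(C_u\oplus C'_{u'})$, and the terminal object is $1$ with the zero module. The category $\mathcal D$ is extensive, since a morphism into a sum is decomposed by decomposing its $\mathcal C$-component and restricting the families. Two objects are isomorphic in $\mathcal D$ exactly when there is a weight-preserving $\mathcal C$-isomorphism between them.

Let $\mathcal E$ be the topos of sheaves on $\mathcal D$, where the basic covers are the families of injections into finite sums. This is a standard construction for extensive categories, known as the Gaeta topos. Its sheaves are the presheaves that send finite sums to products. The Yoneda functor $\mathcal D\to\mathcal E$ is therefore full and faithful and preserves finite sums and products. So the $T_i$ give a model of $\mathcal L$ in $\mathcal E$.

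Let $I$ be the sheaf of isomorphisms from $P(T)$ to $Q(T)$. By soundness, $I\to1$ is an epimorphism, so there is a decomposition $1\cong U_1+\dots+U_r$ in $\mathcal D$ with every $I(U_i)$ non-empty. All but one of the $U_i$ have empty underlying set and are thus initial, and the remaining one is terminal. Hence $I$ has a global element. This is an isomorphism $P(T)\to Q(T)$ in $\mathcal E$, and so in $\mathcal D$. ∎

*Remark.* Like Blass's theorem, our results also hold with intuitionistic Zermelo–Fraenkel set theory in place of type theory. Indeed, $\mathcal E$ receives a connected, locally connected geometric morphism from a localic topos [8, Section C5.2], and the latter is equivalent to the category of sets of a Heyting-valued model. The inverse image functor preserves exponentials and reflects epimorphisms, so we again find that $I\to1$ is an epimorphism.

Our other admissible categories consist of trees. The definitions and Lemma 3 below adapt Blass's very explicit functions [3, Section 3] to several sorts.

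Let $W=(W_1,\dots,W_r)$ be new indeterminates, called *sorts*, and consider a system $W_i=\Phi_i$ with $\Phi_i\in\mathbb N[W]$. Write $\Phi_i$ as a sum of monomials. Regard each summand as a *constructor*, which takes one argument for each of its factors and produces a term of sort $W_i$. A *tree* is a variable-free term. We also write $W_i$ for the set of trees of that sort, and we assume that all these sets are infinite. This is so if each $\Phi_i$ contains both $1$ and $W_i$. For $F\in\mathbb N[W]$, the elements of $F(W)$ are tuples of trees, tagged by a summand of $F$.

A *pattern* of $F$ is a similarly tagged tuple of terms in which no variable is repeated. Its *type* is the product of the sorts of its variables. To *expand* a pattern at a variable of sort $W_i$ is to replace it by several patterns, obtained by substituting for that variable each constructor of sort $W_i$, applied to fresh variables. A *development* of $F$ is a set of patterns obtained from the constructor-free ones by finitely many expansions.

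The instances of the patterns in a development partition $F(W)$. The sum of their types is obtained from $F$ by replacements of the form $\nu W_i\mapsto\nu\Phi_i$. The *level* of a symbol in a term is the number of constructors above it. Expanding variables of level less than $h$, as long as there are any, gives the *full development of depth* $h$.

A function $f:F(W)\to F'(W)$ is *very explicit* if there are a development of $F$ and, for each of its patterns $p$, a tagged tuple $q_p$ of terms in the variables of $p$, such that $f(p\sigma)=q_p\sigma$ for all substitutions $\sigma$ of trees. Variables may be repeated or omitted in $q_p$.

These functions form an admissible category. Two of them with the same domain can be presented on the same full development, and it follows that finite sums and products are as for sets. Further expansion pushes all variables of the $q_p$ to level at least $h$. Each $q_p$ is then a substitution instance of a single pattern in the full development of depth $h$ of $F'$, and this gives closure under composition. Finally, $F(W)$ is very explicitly isomorphic to the sum of the types in any development, and a function into a sum sends each pattern of its presentation into one summand. This gives extensivity.

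**Lemma 3.** *An isomorphism $f:F(W)\to F'(W)$ in this category can be presented so that $p\mapsto q_p$ is a bijection from a development of $F$ to a development of $F'$, and $q_p$ has the same variables as $p$.*

*Proof.* Take any presentation. Since $f$ is injective and the sorts are infinite, no variable of $p$ is omitted from $q_p$.

Since $f^{-1}$ is very explicit, there is an $h$ such that $f^{-1}$ maps all instances of any one pattern in the full development of depth $h$ to instances of a single $p$. So whether an element is an instance of $q_p$ depends only on its tag and its symbols of level less than $h$. Suppose that a variable occurred twice in $q_p$. Form an instance in which its value is a tree with a subtree at level $h$, and change that subtree in just one of the occurrences. The result is not an instance of $q_p$, although nothing changed at levels less than $h$. This is a contradiction.

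Thus the $q_p$ are patterns, and their instances partition $F'(W)$. Expand them until they all belong to one sufficiently deep full development. Every pattern of that development has instances, so each occurs exactly once. Make the same expansions in the patterns $p$. ∎

As a first application, we show that conservativity can fail only for lack of subtraction.

**Theorem 5.** *If $A$ and $B$ are non-constant and $P\cong Q$, then $B-A$ divides $Q-P$ in $\mathbb Z[X]$.*

*Proof.* Take sorts $E,U,V,Y_1,\dots,Y_n$, put $T_i=1+U+V+Y_i$, and use the system
$$\begin{aligned}E&=1+2E,& U&=U+(1+E)B(T),\\ Y_i&=Y_i+1+E,& V&=V+A(T)+E\,B(T).\end{aligned}$$
All sorts are infinite. Since $A$ and $B$ are non-constant, the monomial $U$ occurs in $A(T)$ and the monomial $V$ occurs in $B(T)$. Expanding these gives very explicit isomorphisms from both $A(T)$ and $B(T)$ to $A(T)+B(T)+E\,B(T)$.

By Theorem 4, with all weights zero, $P(T)$ and $Q(T)$ are very explicitly isomorphic. By Lemma 3, they have developments with the same sum of types. They therefore take the same value at any solution of the system in a commutative ring. In $\mathbb Z[X]/(B-A)$ we have the solution $E=-1$, $U=V=0$, $Y_i=X_i-1$, at which $T_i=X_i$. ∎

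## 4. The Conservative Equations

We begin with what can be said in any number of variables.

**Theorem 6.** *Let $A$ and $B$ be non-constant. If $A=cm$ for a monomial $m$ outside the Newton polytope of $B$, then $A=B$ is conservative. Among equations in which neither side is a monomial in the Newton polytope of the other, these are, up to interchange of sides, the only conservative ones.*

*Proof.* Choose a linear functional $\ell$ on exponent vectors with $\ell(b)<\ell(m)$ for all monomials $b$ of $B$. By Theorem 5, it suffices to show that $Q-P=H(B-cm)$, with $H\in\mathbb Z[X]$, implies $P\sim Q$. We use induction on the sum of the absolute values of the coefficients of $H$.

If $H\ne0$, let $\nu$ be a monomial of $H$ that maximizes $\ell$, and let $h$ be its coefficient. Interchanging $P$ and $Q$ if necessary, assume $h>0$. The coefficient of $\nu m$ in $Q-P$ is $-ch$, so $P$ contains $c\nu m$. The corresponding forward move on $P$ replaces $H$ by $H-\nu$, and the induction hypothesis applies.

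The second assertion follows from Theorems 2 and 3(a). ∎

In one variable there are no exceptions. Recall that the steps of $cX^d=B$ are the numbers $e-d$ with $X^e$ occurring in $B$.

**Theorem 7.** *Let $A$ and $B$ be distinct polynomials in one variable. The equation $A=B$ is conservative if and only if, after a possible interchange of sides, one of the following holds, where in (1)–(3) we require $c,d\ge1$ and $B$ non-constant.*

1. *$A=cX^d$, and the steps are all positive or all negative.*
2. *$A=X^d$, and $B(0)=0$.*
3. *$A=X^d$, and $-1$ is a sum of steps, repetitions allowed.*
4. *$A=X$ and $B$ is constant, or $A=1$ and $B=0$.*

Some examples may be helpful before the proof. Every equation $X=L(X)$ is on the list, since $-1$ is a step whenever $L(0)\ne0$. In particular, Blass's theorem is an instance of (3). Also conservative are
$$X^2=1+X,\qquad 2X=3X^2,\qquad X^3=X+X^3,\qquad X^2=1+X^3.$$
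The following are not:
$$2X=1+X^2,\qquad X^2=1+X^2,\qquad X^2=1+X^4,\qquad 1+X=X^2+X^3.$$

The proof of sufficiency follows Schanuel's plan [10] of separating objects by Euler characteristic and dimension. Theorem 5 supplies the former, and weights supply the latter. In the last case of the proof, the two must be combined in one model.

*Proof of Theorem 7.* We first dispose of equations with a constant side.

If both sides are constant, then $\mathcal L$ is inconsistent, so conservativity means $0\sim1$. This requires that $0$ admit a move and that $B-A$ divide $1$. Hence it holds just when $\{A,B\}=\{0,1\}$.

Next let $A$ be non-constant and let $B$ be a constant $b$. Then $\mathcal L$ proves that some $X^e$, with $e\ge1$, is a complemented subset of a $b$-element set. So $X$ has decidable equality, and as the diagonal of $X^e$ it is itself such a subset. Thus $X$ has $k$ elements for some $k\le b$ with $A(k)=b$, and there is at most one such $k$. If there is none, $\mathcal L$ is inconsistent, while $0\not\sim1$ because $A-b$ does not divide $1$. If there is one, conservativity requires $X\sim k$. Then $A-b$ divides $X-k$, so $A=X+(b-k)$. Also the constant $k$ must admit a move, so $k=b$ and $A=X$. Conversely, $X=b$ is conservative, since $P\sim P(b)$ and a $b$-element set gives a model of $\mathcal L$.

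From now on, both sides are non-constant. Suppose that the equation is conservative. By Theorem 2, we may assume $A=cX^d$. If (1) fails, then $X^d$ is in the Newton polytope of $B$. If $B=X^d$, then (2) holds after an interchange. Otherwise Theorem 3(a) gives $c=1$, and Theorem 3(b) gives (2) or (3). This proves necessity.

Theorem 6 shows that (1) is sufficient. So assume that (2) or (3) holds and (1) fails, and let $P\cong Q$. Put $\Delta=B-X^d$. By Theorem 5,
$$Q-P=H\Delta$$
for some $H\in\mathbb Z[X]$. Write $H=H^+-H^-$, separating the positive and negative terms, and put $K=X^d(H^++H^-)$.

Write $R\le R'$ if $R+R''\sim R'$ for some $R''$. We shall use the following fact:
$$\text{if } j,k\ge d \text{ and } k-j\in S,\text{ then } X^k\le X^j.\tag{$*$}$$
To see this, go from $j$ to $k$ by taking the positive steps first. The exponent never drops below $d$, so each step is effected by a forward move.

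*Case 1. There are both positive and negative steps.*

Then $S=g\mathbb Z$ for some $g\ge1$, and all exponents of $B$ are congruent to $d$ modulo $g$. We apply Theorem 4 to countable sets.

If $B(0)=0$, use weights in $M_d\times(\mathbb Z/g)^\circ$, and let $T$ have $\aleph_0$ points of weight $(0,\bar1)$ and $\aleph_0$ points of weight $(1,\bar1)$. If $B(0)\ne0$, then $g=1$ by (3), and we omit the second coordinate throughout. For $j\ge1$, the set $T^j$ has $\aleph_0$ points of each weight $(i,\bar j)$ with $i\le\min(j,d)$, and no others. Since $B$ has an exponent greater than $d$, there is a weight-preserving bijection $T^d\to B(T)$.

So there is also one from $P(T)$ to $Q(T)$. Considering weights with first coordinate $d$, we see that the exponents $\ge d$ of $P$ and those of $Q$ represent the same residue classes modulo $g$.

Let $k$ be an exponent of $K$. The part of $H\Delta$ with exponents congruent to $k$ is a non-zero multiple of $\Delta$, so it has degree greater than $d$. Hence one of $P$ and $Q$, and therefore each of them, has an exponent $\ge d$ congruent to $k$.

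Furthermore, $2X^j\le X^j$ for all $j\ge d$. Indeed, choose $j'\ge2d$ congruent to $j$. A forward move turns $X^{j'}$ into at least two monomials, with exponents $\ge d$ and congruent to $j$. So $(*)$ gives $2X^j\le X^{j'}\le X^j$.

These facts and $(*)$ imply $K\le P$, $K\le Q$, and $2K\le K$. We finish with a cancellation like that in [6]. The identity
$$P+H^+B+H^-X^d=Q+H^+X^d+H^-B$$
shows that $P+K\sim Q+K$. Choose $R$ with $K\sim K+(K+R)$. Since $K\le P$ and $K\le Q$,
$$P\sim P+K+R\sim Q+K+R\sim Q.$$

In the remaining cases, the steps are all $\ge0$ or all $\le0$. Since (1) fails, $0$ is a step, so $\Delta$ is a non-zero element of $\mathbb N[X]$. It then suffices to prove:
$$X^k\le P\ \text{ and }\ X^k\le Q\quad\text{for every exponent $k$ of $K$.}\tag{$\dagger$}$$
For $X^k\sim X^k+X^{k-d}\Delta$, so $(\dagger)$ gives $P\sim P+H^+\Delta=Q+H^-\Delta\sim Q$.

*Case 2. Case 1 fails, and $B(0)\ne0$.*

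The steps are all $\le0$, and by (3) one of them is $-1$. So $\Delta$ has degree $d-1$ or $d$. Put $\lambda=1$ or $\lambda=\aleph_0$ accordingly. Use weights in $\mathbb N$, and let $T$ have $\aleph_0$ points of weight $0$ and $\lambda$ points of weight $1$. Both $T^d$ and $B(T)$ consist of $\lambda$ points of weight $d$ and $\aleph_0$ points of each smaller weight.

By Theorem 4, there is a weight-preserving bijection $P(T)\to Q(T)$. So either $P=Q=0$, or $P$ and $Q$ have the same degree $j$ and, if $\lambda=1$, the same leading coefficient. For either value of $\lambda$, the equation $Q-P=H\Delta$ now shows that every exponent $k$ of $K$ satisfies $d\le k\le j$. Since $-1\in S$, $(\dagger)$ follows from $(*)$.

*Case 3. Case 1 fails, and $B(0)=0$.*

Let $a$ be the least exponent in $B$, so that $1\le a\le d$. Let $P'$ and $Q'$ consist of the terms of $P$ and $Q$ of degree at least $a$. Since $X^a$ divides $\Delta$, we have $Q'-P'=H\Delta$.

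We use trees of one sort $W$, with the system
$$W=W+\Delta(T),\qquad\text{where } T=1+W.$$
Call the extra point of $T$ by the name $z$. A tree is either $s(w)$ with $w\in W$, or $\langle\tau;t_1,\dots,t_e\rangle$, where $\tau$ tags a summand $X^e$ of $\Delta$ and $t_i\in T$. The constructors are $s$ and one for each choice of $\tau$ and of the positions occupied by $z$. Define integer *sizes* by
$$|z|=1,\qquad |s(w)|=|w|,\qquad |\langle\tau;t_1,\dots,t_e\rangle|=|t_1|+\dots+|t_e|-(d-1).$$
The size of a tuple is the sum of the sizes of its entries. Give $t\in T$ the weight $(|t|,1)\in\mathbb Z^\circ\times M_a$.

Define $T^d\to T^d+\Delta(T)$ by
$$(z,\dots,z,s(w))\mapsto(z,\dots,z,w),\qquad (z,\dots,z,\langle\tau;\vec t\,\rangle)\mapsto(\tau;\vec t\,),$$
leaving all other tuples unchanged. This is a very explicit isomorphism. It preserves sizes, and all tuples involved have length at least $a$, so it preserves weights.

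Theorem 4 gives a weight-preserving, very explicit isomorphism $P(T)\to Q(T)$. Restricted to the points whose weight has second coordinate $a$, it is an isomorphism $P'(T)\to Q'(T)$. Take the matched developments of $P'(T)$ and $Q'(T)$ provided by Lemma 3.

Define the size of a pattern by giving each variable size $1$. Then $|p\sigma|=|p|+\sum_x(|\sigma(x)|-1)$, where $x$ ranges over the variables of $p$. So matched patterns have equal sizes.

The constructor-free patterns of $T^j$ have size $j$. Expanding a pattern of size $k$ gives one pattern of size $k$, from the constructor $s$, and others of sizes $k+(e-d)$, where $e-d$ is a step. Thus every pattern that arises while developing $P'(T)$ has its size in
$$D_P=\{\text{exponents of }P'\}+S,$$
and every exponent of $P'$ survives as the size of a pattern in the final development. The same holds for $Q'$. Since the final developments are matched, $D_P=D_Q$. Call this set $D$.

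To a development, associate the Laurent polynomial $\sum X^{|p|}$, summed over its variable-free patterns $p$. Before any expansions, it is $P'$ for $P'(T)$ and $Q'$ for $Q'(T)$. Expanding a pattern of size $k$ adds $X^{k-d}\Delta$ if that pattern has exactly one variable, and adds nothing otherwise. The two matched developments have the same Laurent polynomial. Therefore $Q'-P'=H\Delta$ is an integer linear combination of the $X^{k-d}\Delta$ with $k\in D$. Cancelling $\Delta$ in $\mathbb Z[X,X^{-1}]$, we find that every exponent $k$ of $K$ lies in $D$.

Such a $k$ is at least $d$, and $k-j\in S$ for some exponent $j$ of $P'$. If the steps are all $\le0$, then $j\ge k\ge d$. If they are all $\ge0$, then $j\ge a=d$. In either event $(*)$ gives $X^k\le X^j\le P$. Likewise $X^k\le Q$. This proves $(\dagger)$ and the theorem. ∎

For non-constant sides in several variables, Theorem 6 leaves the equations $m=B$ with $m$ a monomial in the Newton polytope of $B$. We have not classified these. The answer must differ from Theorem 7, because condition (2) is no longer sufficient with two variables: *the equation $X^2Y^2=X^4+Y^4$ is not conservative.*

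To see this, note first that two forward moves give $X^5Y^5\sim X^5Y^5+Z$, where $Z=X^9Y+X^3Y^7$. Given a point $(x_i,y_i)_{i\in\mathbb Z/5}$ of $X^5Y^5$, apply the assumed bijection to each of the five quadruples $(x_{2i},x_{2i+1},y_{2i},y_{2i+1})$. Since five is odd, two cyclically consecutive quadruples land in the same summand of $X^4+Y^4$. Consecutive quadruples use disjoint coordinates, so the bijection can be applied to both at once, producing a point of $X^9Y$ or of $XY^9$.

Dividing $X^5Y^5$ according to the first such pair and its summand, we obtain $X^5Y^5\preceq P$, where $P=5X^9Y+5XY^9$. Hence $P\cong P+Z$. But $P$ admits no forward move, and forward moves cannot lead from $P+Z$ to $P$, because they increase the sum of the coefficients. By Lemma 2, $P\not\sim P+Z$.
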